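\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Top}{\hat{1}}
\newcommand{\Bot}{\hat{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nib}{\medskip\noindent$\bullet$\ \ }
\newcommand{\rem}{\medskip\noindent\textit{Remark:}\hspace*{1ex}}
\newcommand{\sref}[1]{\S~\ref{sec:#1}}

\begin{document}
\title[Short proofs of tiling and shuffling mixing times]
{Short proofs of Wilson's mixing time bounds\\
for lozenge tilings and card shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Wilson's bounds, constants included,
on the mixing times of the Luby--Randall--Sinclair chain on lozenge tilings,
the adjacent transposition shuffle, and the Karzanov--Khachiyan chain on
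linear extensions. Each upper bound counts the disagreements between two
copies of the chain, without weights, and uses the symmetry of the matrix
that governs them. This removes the need for perturbed eigenfunctions, border
cases, an eigenbasis expansion, and path coupling. One further identity
doubles the lower bound for the hexagon of side $\ell$ to
$(16/\pi^2-o(1))\ell^4\log\ell$, the value that Wilson conjectured for the
mixing time.
\end{abstract}

\maketitle

\section{Introduction}

The main results of \citet{wilson} are upper and lower bounds, matching up to
constant factors, for a tiling chain and a shuffling chain. We give simpler
proofs of these, and of his upper bound for linear extensions.

\nib
\citet*{lrs} introduced a Markov chain on lozenge tilings that moves whole
towers of lozenges, and showed that it mixes in polynomial time. Consider a
region of width $w$, with $p$ sites at which a move can be tried, whose extreme
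tilings are $m$ local moves apart. Wilson proved that all starting tilings
coalesce within $(2/\pi^2+o(1))\,pw^2\log(m/\varepsilon)$ steps with
probability at least $1-\varepsilon$. For the regular hexagon of side $\ell$
he placed the mixing time between $(8/\pi^2-o(1))\ell^4\log\ell$ and
$(48/\pi^2+o(1))\ell^4\log\ell$, and conjectured the constant $16/\pi^2$. His
proof is the simplest earlier one that we know. See \citet{at} for later work,
most of which concerns the chain with local moves.

\nib
\citet{aldous} showed that $O(n^3\log n)$ random adjacent transpositions mix a
deck of $n$ cards. Wilson proved that $(1/\pi^2-o(1))n^3\log n$ are needed and
that $(2/\pi^2+o(1))n^3\log n$ suffice. The short coupling proof in
\citet[Chapter~16]{lp} gives a larger constant. \citet{lacoin} showed that
$1/\pi^2$ is the true constant, by a much longer argument that uses censoring
and correlation inequalities.

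\nib
The chain of \citet{kk} is the same shuffle restricted to the linear
extensions of an $n$-element poset. Wilson bounded its mixing time by
$(4/\pi^2+o(1))n^3\log n$, by putting weights into the path coupling of
\citet{bd}. \citet{huber} reached the same order of magnitude with a bounding
chain.

\medskip
Wilson's method for upper bounds is to show that a weighted distance
contracts, and then divide by the smallest weight. The natural weights are
tiny near the boundary, so he perturbs their frequency and optimizes the
perturbation. For cards this gives only the constant $6/\pi^2$. To reach
$2/\pi^2$ he constructs an orthogonal eigenbasis for a walk on a triangle and
sums over its spectrum.

We never divide by a weight. For each chain, the expected numbers of
disagreements between two copies are governed by a \emph{symmetric}
nonnegative matrix. One positive eigenvector of such a matrix bounds the
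average row sum of its powers, however small the entries of the eigenvector
may be (Lemma~\ref{lem:sym}). So we arrange that only the average matters:
for tilings by concavity, for cards by starting one deck at random, and for
linear extensions by a uniform bound on the initial disagreements.

There are two further simplifications. We write the tower move as a single
formula in maxima and minima. Its monotonicity, which Wilson quotes, is then
visible, and the border of the region enters only as a truncation, so there
are no border cases. For linear extensions we couple two arbitrary states
directly, which replaces path coupling and the two results that Wilson adapts
from Bubley and Dyer.

We keep Wilson's central observation that column sums of heights obey the heat
equation on average. The lower bound is his second moment argument, which we
carry out once for both tilings and cards. The couplings of tilings and of
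decks are those of \citet{lrs} and \citet{aldous}. We do not revisit Wilson's
shuffles on other graphs or his finer results on coupling times.

After two lemmas in \sref{prelim}, we treat the three chains in
\sref{lozenge}, \sref{cards} and \sref{kk}. In \sref{revisit}, which is not
needed for Wilson's theorems, we prove the lower bound in his conjecture for
the hexagon. To our knowledge that bound is new. Table~\ref{tbl} lists the
results.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
state space & bound on $d(t)$ & steps needed & steps sufficient\\
\hline\hline
tilings of a region & $2m\lambda^t$ & & $(2/\pi^2)pw^2\log m$\\
tilings of the hexagon & $2\ell^3\lambda^t$ &
 $(16/\pi^2)\ell^4\log\ell$ & $(48/\pi^2)\ell^4\log\ell$\\
permutations & $(n-1)\lambda^t$ & $(1/\pi^2)n^3\log n$ & $(2/\pi^2)n^3\log n$\\
linear extensions & $\binom n2\lambda^t$ & & $(4/\pi^2)n^3\log n$\\
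\hline
\end{tabular}
\medskip
\caption{The bounds proved here. The upper bounds on the variation distance
$d(t)$ hold for all sizes and times, with $\lambda$ as in \eqref{eq:lambda}.
In the last two rows $w=n$ and $p=n-1$. The numbers of steps omit factors
$1+o(1)$.}
\label{tbl}
\end{table}

\section{Preliminaries}\label{sec:prelim}

All our chains have symmetric transition matrices, so the uniform distribution
is stationary. Let $d(t)$ be the total variation distance from it after $t$
steps, maximized over starting states. If $X_t$ and $Y_t$ are coupled copies
of a chain and $Y_0$ is uniform, then the law of $X_t$ is within
$\Pr[X_t\ne Y_t]$ of uniform. A prime marks the value of a quantity one step
later, $\one$ is the all-ones vector, and inequalities between vectors are
entrywise. The letter $C$ denotes absolute constants.

Our first lemma is a classical consequence of Schur's test.

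\begin{lemma}\label{lem:sym}
Let $M$ be a symmetric $N\times N$ matrix with nonnegative entries. If
$Mf=\lambda f$ for a strictly positive vector $f$, then the entries of $M^t$
sum to at most $N\lambda^t$.
\end{lemma}

\begin{proof}
Since $r+1/r\ge2$ for $r>0$, and $M^t$ is symmetric,
\[
\sum_{x,y}M^t(x,y)
\le\sum_{x,y}\frac{M^t(x,y)}2\left(\frac{f(y)}{f(x)}+\frac{f(x)}{f(y)}\right)
=\sum_x\frac{(M^tf)(x)}{f(x)}=N\lambda^t.\qedhere
\]
\end{proof}

Given integers $w\ge2$ and $p\ge1$, define a matrix $K$ on $\{1,\dots,w-1\}$ by
\[
(Kf)(x)=f(x)+\frac{f(x-1)-2f(x)+f(x+1)}{2p},\qquad f(0)=f(w)=0.
\]
It is symmetric and nonnegative, and $\sin(\pi x/w)$ is a positive eigenvector
with eigenvalue
\begin{equation}\label{eq:lambda}
\lambda=1-\gamma,\qquad
\gamma=\frac{1-\cos(\pi/w)}p=\frac{\pi^2-o(1)}{2pw^2}\quad(w\to\infty).
\end{equation}
Lemma~\ref{lem:sym} bounds the average row sum of $K^t$, and no row sum is
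more than twice the average:

\begin{lemma}\label{lem:heat}
$K^t\one\le2\lambda^t\one$.
\end{lemma}

\begin{proof}
Let $s=K^t\one$. From $K\one\le\one$ we get $Ks\le s$, which says that $s$ is
concave on $\{0,\dots,w\}$. So the graph of $s$ lies above a triangle with base
$w$ and height $\max s$, and
$\frac w2\max s\le\sum_xs(x)\le(w-1)\lambda^t$.
\end{proof}

\section{Lozenge tilings}\label{sec:lozenge}

\subsection{Background}

We recall the path representation and the chain of \citet{lrs}. Draw the
triangular lattice with edges of length $1$, one family of them vertical. A
region is a finite union of triangles. In a tiling, join the midpoints of the
two vertical sides of each lozenge that has such sides. This gives disjoint
paths, whose steps go one column to the right and $1/2$ up or down. Their
endpoints are the midpoints of the vertical border edges. Their other points,
the \emph{sites}, are midpoints of interior edges. Each such family of paths
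comes from exactly one tiling.

Let the paths lie in columns $0,\dots,w$ and have $p$ sites in all. We name a
point $v$ by its path and its column, and write $h(v)$ for its height. The
neighbors of a site $v$ along its path are $v^-$ and $v^+$. The points from
$v$ upwards in its column are $v=v_0,v_1,v_2,\dots$. The \emph{tower} above
$v$ consists of those $v_j$ with $h(v_j)=h(v)+j$, say $v_0,\dots,v_{k-1}$.

A step of the chain chooses a uniform site $v$ and a uniform direction, up or
down. A push up is \emph{legal} if raising the tower above $v$ by $1$ gives a
tiling of the region, and in that case it is carried out with probability
$1/k$. A push down is the mirror image. Every move is undone by a push on a
tower of the same size, so the chain is symmetric.

Moves preserve the endpoints of each path, the order of the points in each
column, and the run of consecutive interior edges in which each site lies. Fix
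these data, and let $\Omega$ be the set of tilings that share them. Thus
$\Omega$ is defined by conditions of three kinds: each $h(v)$ lies in a given
set $\{\alpha_v,\alpha_v+1,\dots,\beta_v\}$, heights of neighbors on a path
differ by at most $1/2$, and $h(v_1)\ge h(v)+1$. These conditions survive
pointwise maxima and minima, so $\Omega$ has a highest element $\Top$ and a
lowest element $\Bot$. Put
\[
m=\sum_v\bigl(\Top(v)-\Bot(v)\bigr).
\]
It takes at least $m$ local moves (those with $k=1$) to get from $\Bot$ to
$\Top$. Theorem~\ref{thm:upper} will show that $\Omega$ is exactly one
communicating class of the chain. Holes in the region are allowed. When there
are none, it is well known that all tilings communicate.

\subsection{Contraction property}

For a site $v$ define
\begin{align*}
U_v(h)&=\min\bigl\{h(v^-)+\tfrac12,\ h(v^+)+\tfrac12,\ \Top(v)\bigr\},\\
D_v(h)&=\max\bigl\{h(v^-)-\tfrac12,\ h(v^+)-\tfrac12,\ \Bot(v)\bigr\}.
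\end{align*}
Then $U_v(h)-h(v)\in\{0,1\}$, and the value is $1$ if the push up at $v$ is
legal. Conversely, suppose that the value is $1$. Every point of the tower
satisfies $h(v_j)+1\le\Top(v)+j\le\Top(v_j)$, so it is a site with room to
rise. Also $v$ is a local minimum of its path, and by disjointness so are
$v_1,\dots,v_{k-1}$ in turn. Hence the push is legal.

Couple all starting states by using the same site, the same direction, and the
same independent random integer $R$, where $\Pr[R\ge k]=1/k$ for $k\ge1$. A
legal push is carried out when $k\le R$. The quantity $h(v_R)-R$, taken to be
$+\infty$ if $v_R$ does not exist, is at least $h(v)+1$ when $k\le R$ and
equals $h(v)$ otherwise. So the whole rule for a push up is
\begin{equation}\label{eq:move}
h'(v_j)=\max\Bigl\{h(v_j),\ j+\min\bigl\{U_v(h),\,h(v_R)-R\bigr\}\Bigr\}
\qquad(j\ge0),
\end{equation}
with all other heights unchanged. This is nondecreasing in $h$, as is its
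mirror image. Therefore the coupling preserves order.

Let $J$ be the change in the total height during one step. All of it occurs in
the column of $v$. A legal push changes $k$ heights with probability $1/k$, so
\begin{equation}\label{eq:drift}
E[J\mid h,v]=\frac{U_v(h)+D_v(h)}2-h(v).
\end{equation}

\begin{lemma}\label{lem:contract}
Let $g\ge h$ be tilings in $\Omega$, and let $G(x)$ be the sum of $g-h$ over
column $x$. Then $E[G'\mid g,h]\le KG$.
\end{lemma}

\begin{proof}
Put $\delta=g-h$. Truncating two numbers at the same level cannot move them
apart, and the minimum and maximum of two numbers add up to their sum. Hence
\begin{align*}
U_v(g)-U_v(h)+D_v(g)-D_v(h)
&\le\min_\pm g(v^\pm)-\min_\pm h(v^\pm)+\max_\pm g(v^\pm)-\max_\pm h(v^\pm)\\
&=\delta(v^-)+\delta(v^+).
\end{align*}
By \eqref{eq:drift}, summing over the sites $v$ of column $x$,
\[
E[G'(x)\mid g,h]-G(x)
\le\sum_v\frac{\delta(v^-)-2\delta(v)+\delta(v^+)}{2p}
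\le\frac{G(x-1)-2G(x)+G(x+1)}{2p},
\]
because $\delta$ is nonnegative and vanishes at endpoints.
\end{proof}

\subsection{Mixing time upper bound}

\begin{theorem}\label{thm:upper}
For any region, the probability that the states of $\Omega$ have not all
coalesced after $t$ steps is at most $2m\lambda^t$. In particular, both this
probability and $d(t)$ are at most $\varepsilon$ once
\[
t\ge\frac1\gamma\log\frac{2m}\varepsilon
=\frac{2+o(1)}{\pi^2}\,pw^2\log\frac{2m}\varepsilon.
\]
\end{theorem}

\begin{proof}
All copies stay between those started at $\Top$ and $\Bot$. Let $G_t$ be the
vector of column gaps between these two. Until they meet, $\one\cdot G_t\ge1$.
By Lemma~\ref{lem:contract}, the symmetry of $K$, and Lemma~\ref{lem:heat},
\[
E[\one\cdot G_t]\le\one\cdot K^tG_0=(K^t\one)\cdot G_0\le2m\lambda^t.\qedhere
\]
\end{proof}

The regular hexagon has $w=2\ell$, $p=\ell(2\ell-1)$ and $m=\ell^3$, so
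$(48/\pi^2+o(1))\ell^4\log\ell$ steps suffice.

\rem
Wilson's statement has $\log(m/\varepsilon)$. Our factor $2$ is absorbed by the
$o(1)$ when $m\to\infty$. When $m$ stays bounded the chain is far faster than
either statement claims. Indeed $G_t$ always vanishes outside a fixed set of at
most $m$ columns, and Lemma~\ref{lem:contract} remains true when the other
columns are deleted, so $w$ may be replaced by $\min(w,m+1)$.

\subsection{Lower bound for the hexagon}

Let $w\ge3$, and let $\theta$ be $0$ if $w$ is even and $1/2$ if $w$ is odd.
Let $H_{w,c}$ be the hexagon whose tilings are all the families of $c$ disjoint
paths with $w$ steps, where path $i$ goes from height $i$ to height $i+\theta$
for $0\le i<c$. Here $p=c(w-1)$. The regular hexagon is $H_{2\ell,\ell}$, and
we will use $H_{n,1}$ for cards.

\begin{theorem}\label{thm:lower}
On $H_{w,c}$ we have $d(t)\ge1-C/(w\lambda^{2t})$. Hence, as $w\to\infty$, the
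distance is still $1-o(1)$ after $(1/\pi^2-o(1))\,pw^2\log w$ steps. For the
regular hexagon this is $(8/\pi^2-o(1))\ell^4\log\ell$ steps.
\end{theorem}

\begin{proof}
In $\Top$ each path is as high as it could be if it were alone, and in $\Bot$
it is as low. So the truncations in $U_v$ and $D_v$ have no effect, and
\eqref{eq:drift} reads
\begin{equation}\label{eq:exact}
E[J\mid h,v]=\tfrac12\bigl(h(v^-)-2h(v)+h(v^+)\bigr).
\end{equation}
Measure each height from the straight line joining the endpoints of its path,
and let $S(x)$ be the sum of these displacements over column $x$. By
\eqref{eq:exact}, $E[S'\mid h]=KS$. Thus Wilson's statistic
$\Phi=\sum_xS(x)\sin(\pi x/w)$ satisfies
\[
E[\Phi'\mid h]=\lambda\Phi,\qquad|\Phi'-\Phi|\le|J|.
\]
The straight lines have slope at most $1/4$, so in $\Top$ we have
$S(x)\ge\frac c4\min(x,w-x)$. Therefore $\Phi(\Top)\ge cw^2/C$.

Start the chain at $\Top$, and let $J_t$ belong to the step from time $t$ to
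time $t+1$. The law of total variance gives
\begin{equation}\label{eq:var}
\Var[\Phi_{t+1}]\le\lambda^2\Var[\Phi_t]+E[J_t^2].
\end{equation}
A legal push on a tower of size $k$ gives $J^2$ the mean value $k\le c$. So
$\Var[\Phi_t]\le\sigma^2$ for all $t$, where $\sigma^2=c/\gamma\le Cc^2w^3$.
Letting $t\to\infty$ shows that under the uniform distribution $\Phi$ has mean
$0$ and variance at most $\sigma^2$. At time $t$ its mean is
$\lambda^t\Phi(\Top)$. Applying Chebyshev's inequality under both distributions
to the event $\Phi>\lambda^t\Phi(\Top)/2$, we get
\begin{equation}\label{eq:cheb}
d(t)\ge1-\frac{8\sigma^2}{\lambda^{2t}\Phi(\Top)^2}
\ge1-\frac{C\sigma^2}{c^2w^4\lambda^{2t}}.
\end{equation}
This is the stated bound. It tends to $1$ when $t\le(1-\eta)(\log w)/(2\gamma)$
for a fixed $\eta>0$.
\end{proof}

\section{Card shuffling by adjacent transpositions}\label{sec:cards}

A step of this shuffle chooses $i$ uniformly from $\{1,\dots,n-1\}$, and with
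probability $1/2$ swaps the cards in positions $i$ and $i+1$. In this section
and the next, $K$ and $\lambda$ are taken with $w=n\ge3$ and $p=n-1$.

\begin{theorem}\label{thm:cards}
For the adjacent transposition shuffle,
\[
1-\frac C{n\lambda^{2t}}\le d(t)\le(n-1)\lambda^t.
\]
Hence the distance is $1-o(1)$ after $(1/\pi^2-o(1))n^3\log n$ steps, and at
most $\varepsilon$ after $(2/\pi^2+o(1))n^3\log(n/\varepsilon)$ steps.
\end{theorem}

\begin{proof}
Read $\lceil n/2\rceil$ chosen cards as up steps and the others as down steps.
This maps the shuffle to the chain on $H_{n,1}$, and a uniform deck to a uniform
path. So the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound we use Aldous's coupling, with the first deck started in
any given order and the second in a uniform order. Both decks use the same $i$.
If some card is at $i$ in one deck and at $i+1$ in the other, a fair coin picks
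exactly one deck to swap. Otherwise the coin decides between swapping in both
and swapping in neither.

Follow the positions $(x,y)$ of one card in the two decks. Once equal, they
stay equal. Until then, whatever the other cards do, $(x,y)$ moves to each of
its neighbors in the $n\times n$ grid with probability $1/(2(n-1))$, and
otherwise stays put. So its transition matrix $M$, restricted to the $n(n-1)$
pairs with $x\ne y$, is symmetric.

The function $\varphi(x)=\cos(\pi(x-\frac12)/n)$ is strictly decreasing on
$\{1,\dots,n\}$. Since $\varphi(0)=\varphi(1)$ and $\varphi(n+1)=\varphi(n)$,
the position of a card satisfies $E[\varphi(x')\mid x]=\lambda\varphi(x)$. The
pair $(x,y)$ cannot jump across the diagonal, so $|\varphi(x)-\varphi(y)|$ is a
positive eigenvector of $M$ with eigenvalue $\lambda$.

The card that starts at $x$ in the first deck starts at a uniform position $y$
in the second. By Lemma~\ref{lem:sym}, the expected number of cards whose two
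positions differ at time $t$ is
\[
\frac1n\sum_{x\ne y}(M^t\one)(x,y)\le(n-1)\lambda^t.
\]
This bounds the probability that the decks differ.
\end{proof}

\section{The Karzanov--Khachiyan Markov chain}\label{sec:kk}

Now the cards are the elements of a poset, the states are its linear
extensions, and swaps of comparable elements are suppressed.

\begin{theorem}\label{thm:kk}
For every poset on $n$ elements, $d(t)\le\binom n2\lambda^t$. Hence
$(4/\pi^2+o(1))n^3\log n$ steps suffice.
\end{theorem}

\begin{proof}
For a linear extension $X$, let $X[x]$ be the set of its first $x$ elements,
which is a down-set of the poset. For two extensions $X$ and $Y$ put
$G(x)=x-|X[x]\cap Y[x]|$. Then $0\le G(x)\le\min(x,n-x)$, and $G$ vanishes
identically only if $X=Y$. It is enough to find a coupling with
$E[G'\mid X,Y]\le KG$, because Lemma~\ref{lem:sym} then gives
\[
\Pr[X_t\ne Y_t]\le E[\one\cdot G_t]\le\frac n2\,\one\cdot K^t\one
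\le\binom n2\lambda^t.
\]

Update the same positions $x,x+1$ in both extensions. Only $G(x)$ can change,
and we need its new mean to be at most $(G(x-1)+G(x+1))/2$. Let $I=X[x-1]$, let
$A$ be the pair of elements that follow, and let $a\in A$ be the one in
position $x$ after the update. Thus $a$ is the lower element of $A$ if the two
are comparable, and is uniform on $A$ if not. Define $L$, $B$ and $b$ in the
same way for $Y$. Couple $a$ and $b$ so as to maximize $\Pr[a=b]$. After
cancelling $|I\cap L|$, the inequality that we need is
\[
\Pr[a\in L]+\Pr[b\in I]+\Pr[a=b]\ \ge\
\tfrac12|A\cap L|+\tfrac12|B\cap I|+\tfrac12|A\cap B|.
\]
Since $L$ and $I$ are down-sets, each of the first two terms on the left is at
least its counterpart on the right. So is the third, unless $A\cap B=\{z\}$ and
one of $a,b$ can never equal $z$. In that case we may assume that $A=\{u,z\}$
with $u\prec z$. The down-set $L\cup B$ contains $z$ and hence $u$, so $u\in L$,
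while $z\notin L$. The first term then exceeds its counterpart by $1/2$, which
makes up for the third.
\end{proof}

\section{The hexagon revisited}\label{sec:revisit}

The proof of Theorem~\ref{thm:lower} allows every tower to be as tall as
possible. \citet[\S~10.3]{wilson} noted that the constant would double if
$E[(\Phi'-\Phi)^2]$ could be treated as bounded. We justify this by showing
that tall towers make the sum of the squared heights drift upwards, which it
cannot do for long.

\begin{theorem}\label{thm:sharp}
On $H_{w,c}$ with $c\le w/2$ we have $d(t)\ge1-C/(cw\lambda^{2t})$. Hence on the
regular hexagon the distance is still $1-o(1)$ after
$(16/\pi^2-o(1))\ell^4\log\ell$ steps.
\end{theorem}

Let $Q=\sum_vh(v)^2$, summed over sites, so that $0\le Q\le pw^2$. The drift of
a similar sum of squares appears in the work of \citet{lt} on the hydrodynamic
limit of this chain on the torus. They also regard a tower move as the jump of
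a single particle.

\begin{lemma}\label{lem:square}
On $H_{w,c}$ with $c\le w/2$ we have $E[J^2\mid h]\le1+E[Q'-Q\mid h]$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a_t=\Var[\Phi_t]-E[Q_t]$. By \eqref{eq:var} and Lemma~\ref{lem:square},
\[
a_{t+1}\le\lambda^2\Var[\Phi_t]-E[Q_t]+1\le\lambda^2a_t+1.
\]
Since $a_0\le0$, we get $a_t\le1/\gamma$ for all $t$. So \eqref{eq:cheb} holds
with $\sigma^2=1/\gamma+pw^2\le Ccw^3$. For the regular hexagon,
$\log(cw)/(2\gamma)=(16/\pi^2+o(1))\ell^4\log\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
A push at $v$ changes the set of heights in its column by replacing the one
value $h(v)$ with $h(v)+J$. Therefore
\[
Q'-Q=2h(v)J+J^2.
\]
By \eqref{eq:exact}, the mean of $2h(v)J$ given $h$ is
$\frac1p\sum_vh(v)\bigl(h(v^-)-2h(v)+h(v^+)\bigr)$. Summing by parts, a path
with heights $y_0,\dots,y_w$ contributes to this sum the amount
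\[
y_w(y_w-y_{w-1})-y_0(y_1-y_0)-\sum_{x=1}^w(y_x-y_{x-1})^2
\ \ge\ -\frac{w-1}2-\frac w4\ \ge\ -(w-1),
\]
because the steps are $\pm1/2$ and $0\le y_0,y_w\le(w-1)/2$. There are $c$ paths
and $p=c(w-1)$, so the mean of $2h(v)J$ is at least $-1$.
\end{proof}

\section{Concluding remarks}

\nib
Weights are needed to find the rate of contraction, but they need not appear in
the distance. When disagreements propagate by a symmetric matrix,
Lemma~\ref{lem:sym} lets one use the exact eigenvector, even if it nearly
vanishes at the boundary.

\nib
For the regular hexagon the constant in the mixing time now lies between
$16/\pi^2$ and $48/\pi^2$. We do not prove the upper bound in Wilson's
conjecture that there is a cutoff at the smaller value.

\end{document}
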